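\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The stationary $h$-principle]{A short proof of the $h$-principle for the stationary incompressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Choffrut and Sz\'ekelyhidi proved that every smooth stationary Euler flow on $\T^d$, $d\geq 2$, is a weak limit of bounded stationary flows with any larger prescribed energy density. We give a short, self-contained proof which uses no laminates, no hulls and no uniform perturbation property. The delicate case $d=2$ is settled by writing each state in terms of the two roots of a quadratic polynomial.
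\end{abstract}

\maketitle

\section{Introduction}

The set of solutions of the stationary Euler equations
\begin{equation}\label{e:euler}
(v\cdot\nabla)v+\nabla p=0,\qquad \dv v=0
\end{equation}
depends strongly on the regularity one asks for. In two dimensions, smooth solutions near a non-degenerate one are parametrized by their distributions of vorticity \cite{CSv}. Bounded weak solutions, on the other hand, are as flexible as the time-dependent ones constructed by De~Lellis and Sz\'ekelyhidi \cite{DS1,DS2}. The purpose of this note is to give a simple proof of the latter fact, which is the main result of \cite{CS}.

\begin{theorem}[Choffrut--Sz\'ekelyhidi]\label{t:main}
Suppose that $v_0$ is a smooth solution of \eqref{e:euler} on $\T^d$, $d\geq 2$, that $e$ is a smooth function with $e>|v_0|^2$ on $\T^d$, and that $\sigma>0$. Then \eqref{e:euler} has infinitely many weak solutions $v\in L^\infty(\T^d;\R^d)$ with
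\[
|v|^2=e\quad\text{a.e.}\qquad\text{and}\qquad \|v-v_0\|_{H^{-1}(\T^d)}<\sigma .
\]
\end{theorem}

Here $v$ is called a \emph{weak solution} if $\dv v=0$ in distributions and $\int v\otimes v:\nabla\Phi\,dx=0$ for all smooth divergence-free fields $\Phi$.

\medskip

The proof in \cite{CS} is built on open sets of states with a uniform perturbation property: each state has to admit an oscillation whose size is bounded below in terms of its distance from the constraint set. For $d\geq 3$ this is derived from a convex hull formula and a quantitative lemma on segments, both taken from \cite{DS2}. For $d=2$ the interior of the convex hull does not have the property. There the open set is the lamination hull of the rotations of a three-dimensional body, whose points are split by laminates of up to fourth order. Huang \cite{H} uses the same construction to treat source terms. The general framework of \cite{BMT} assumes that the convex and $\Lambda$-convex hulls agree, so it does not address this difficulty. H\"older continuous stationary flows on $\T^3$ are obtained in \cite{EPP} by a different and much longer scheme.

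We simplify the argument in two ways. First, the relaxed equations are invariant under the scaling $(v,u)\mapsto(\lambda v,\lambda^2u)$, which repairs any small violation of the pointwise constraint. We can therefore work with a \emph{compact} set of states, and it is enough to find \emph{some} admissible segment, however short, through each state that is not yet a solution. One layer of sine waves then replaces the laminates. Secondly, in the plane we view a state as a pair of complex numbers $(\frac{a+b}{2},ab)$ and take the compact set to be $|a|^2,|b|^2\leq e$. The segments can be read off from this formula. The set is known in complex analysis as the closed symmetrized bidisc (see \cite{ALY}); we are not aware of an earlier use of it for the Euler equations.

The remaining ideas are borrowed. Subsolutions, localized plane waves and the function used for $d\geq3$ come from \cite{DS1,DS2}, and the complex coordinates from \cite{CS}. Continuity points and extreme points relative to a cone of directions are tools from Kirchheim's work \cite{K}, and shrinking a set to make room for errors is a common device in the category method \cite{DM}. No result of these works is needed below: we use only textbook real and functional analysis.

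\section{The reduction to a pointwise problem}\label{s:reduction}

Let $\Sym^d_0$ be the space of symmetric $d\times d$ matrices with zero trace. The state space $W=\R^d\times\Sym^d_0$ carries the Euclidean norm (the Frobenius norm on matrices). For $a,b\in\R^d$ put
\[
a\circ b=\tfrac12(a\otimes b+b\otimes a)-\tfrac{a\cdot b}{d}\,\Id\ \in\Sym^d_0 .
\]
By a \emph{subsolution} we mean a smooth map $w=(v,u):\T^d\to W$ such that
\begin{equation}\label{e:linear}
\dv v=0,\qquad \dv u+\nabla q=0
\end{equation}
for some smooth $q$. Subsolutions form a vector space. Since the two equations are decoupled, $(\lambda v,\lambda^2u)$ is a subsolution whenever $(v,u)$ is. The directions in which subsolutions can oscillate make up the \emph{wave cone}
\[
\Lambda=\bigl\{(\bar v,\bar u)\in W:\ \bar u\text{ has a unit eigenvector orthogonal to }\bar v\bigr\},
\]
which is closed because the unit sphere is compact.

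\begin{lemma}\label{l:waves}
Let $\bar w\in\Lambda$, let $Q\subset\T^d$ be an open cube and let $\phi\in C_c^\infty(Q)$. There are a unit vector $\eta$ and subsolutions $z_k$, $k\in\N$, supported in $Q$, such that
\[
z_k(x)=\phi(x)\sin(k\eta\cdot x)\,\bar w+O(1/k)\qquad\text{uniformly in }Q .
\]
\end{lemma}

All the geometry that we need is contained in one function on $W$.

\begin{definition}\label{d:gauge}
A \emph{gauge} is a continuous function $\rho:W\to\R$ such that, for all $w=(v,u)\in W$,
\begin{itemize}
\item[(G1)] $\rho(v,v\circ v)=|v|^2$, and $\rho(\lambda v,\lambda^2u)=\lambda^2\rho(v,u)$ for $\lambda>0$;
\item[(G2)] $|v|^2+|u-v\circ v|\leq\rho(w)$;
\item[(G3)] if $\rho(w)\leq r$ and $|v|^2<r$, then there is $\bar w\in\Lambda\setminus\{0\}$ with $\rho(w+t\bar w)\leq r$ for all sufficiently small $|t|$.
\end{itemize}
\end{definition}

By (G2) the sets $\{\rho\leq r\}$ are compact. Lemma \ref{l:waves} is proved in Section \ref{s:waves}, and gauges are given in Sections \ref{s:d3} and \ref{s:d2}. We first show how the theorem follows.

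\begin{proof}[Proof of Theorem \ref{t:main}, given Lemma \ref{l:waves} and a gauge $\rho$]\

\smallskip
{\bf Step 1: The space of subsolutions.}
Let $X_0$ be the set of subsolutions with $\rho(w(x))\leq e(x)$ for all $x$. By (G1) it contains $w_0=(v_0,v_0\circ v_0)$, which solves \eqref{e:linear} with $q=p_0+|v_0|^2/d$, where $p_0$ is the pressure of $v_0$. As $X_0$ is bounded in $L^\infty$, its weak closure $X$ in $L^2$ is weakly compact, and the $H^{-1}$ norm metrizes the weak topology on $X$.

The function $I(w)=\|w\|_{L^2}^2$ is bounded and lower semicontinuous on $X$, so its points of continuity are dense. Indeed, let $G_m$ be the union of all open subsets of $X$ on which $I$ varies by at most $1/m$. For any open $N\neq\emptyset$, the set $N\cap\{I>\sup_NI-1/m\}$ is a nonempty subset of this kind. Thus $G_m$ is open and dense, and $\bigcap_mG_m$ is dense by Baire's theorem.

From now on $w=(v,u)\in X$ is a point of continuity of $I$.

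\medskip
{\bf Step 2: Small violations of the constraint are harmless.}
We claim that for any subsolutions $w_n=(v_n,u_n)$ and numbers $0\leq\eps_n\to0$,
\begin{equation}\label{e:strong}
\rho(w_n)\leq e+\eps_n\ \text{ and }\ w_n\to w\text{ in }H^{-1}
\quad\Longrightarrow\quad w_n\to w\text{ in }L^2 .
\end{equation}
Put $\lambda_n=(1+\eps_n/\min e)^{-1/2}$ and $w_n'=(\lambda_nv_n,\lambda_n^2u_n)$. Then $w_n'\in X_0$ by (G1). The $w_n$ are uniformly bounded and $\lambda_n\to1$, so $w_n'-w_n\to0$ uniformly. Hence $w_n'\to w$ in $X$, and therefore $I(w_n')\to I(w)$. Weak convergence and convergence of the norms give $w_n'\to w$ in $L^2$, which proves \eqref{e:strong}.

In particular we can fix a sequence $w_n\in X_0$ which converges to $w$ in $L^2$ and almost everywhere. It follows that $\rho(w)\leq e$ a.e.

\medskip
{\bf Step 3: $|v|^2=e$ almost everywhere.}
For $\tau>0$ let $E_\tau$ be the set of $x\in\T^d$ for which there exists $\bar w$ with
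\begin{equation}\label{e:segment}
\bar w\in\Lambda,\qquad|\bar w|=\tau,\qquad\rho(w(x)+t\bar w)\leq e(x)\quad\text{for all }|t|\leq1 .
\end{equation}
This is a closed condition on the pair $(w(x),e(x))$, so $E_\tau$ is measurable. We have $|v|^2\leq e$ a.e.\ by (G2), and by (G3) almost every point with $|v|^2<e$ lies in $\bigcup_{m\in\N}E_{1/m}$. It thus suffices to show that each $E_\tau$ is a null set. If not, Egorov's theorem gives $E\subset E_\tau$ with $|E|>0$ and $\delta_n:=\sup_E|w_n-w|\to0$.

For each $n$, partition $\T^d$ into finitely many cubes on which $w_n$ and $e$ vary by at most $1/n$. In every cube $Q$ that meets $E$, choose a point $x_Q\in Q\cap E$, a vector $\bar w_Q$ satisfying \eqref{e:segment} at $x_Q$, and a cut-off $\phi_Q\in C_c^\infty(\operatorname{int}Q;[0,1])$ with $\int\phi_Q^2\geq|Q|/2$. Apply Lemma \ref{l:waves} to $\bar w_Q$ and $\phi_Q$, and sum over these cubes. By the Riemann--Lebesgue lemma, as $k\to\infty$ the sum tends weakly to zero in $L^2$, while its squared norm tends to
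\[
\frac{\tau^2}{2}\sum_Q\int\phi_Q^2\,dx\geq\frac{\tau^2}{4}|E| .
\]
Fix $k$ so large that the errors $O(1/k)$ are at most $1/n$ and the sum, now called $\tilde w_n$, satisfies
\begin{equation}\label{e:gain}
\|\tilde w_n\|_{H^{-1}}\leq\frac1n,\qquad\|\tilde w_n\|_{L^2}^2\geq\frac{\tau^2}{8}|E| .
\end{equation}

Outside the chosen cubes $\tilde w_n=0$. If $x$ lies in a chosen cube $Q$, then $w_n(x)+\tilde w_n(x)$ is within distance $\delta_n+2/n$ of the segment $\{w(x_Q)+t\bar w_Q:|t|\leq1\}$, and on this segment $\rho\leq e(x_Q)\leq e(x)+1/n$. All the segments lie in the compact set $\{\rho\leq\max e\}$, and $\rho$ is uniformly continuous on bounded sets. Consequently
\[
\rho(w_n+\tilde w_n)\leq e+\eps_n\quad\text{on }\T^d,\qquad\text{with }\eps_n\to0 .
\]
By \eqref{e:strong}, $w_n+\tilde w_n\to w$ in $L^2$. Hence $\tilde w_n\to0$ in $L^2$, contrary to \eqref{e:gain}.

\medskip
{\bf Step 4: Conclusion.}
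Since $\rho(w)\leq e=|v|^2$, (G2) gives $u=v\circ v$ a.e. Passing to the limit in \eqref{e:linear}, we find that $\dv v=0$ and that
\[
\int v\otimes v:\nabla\Phi\,dx=\int u:\nabla\Phi\,dx=0
\]
for smooth divergence-free $\Phi$. So every point of continuity of $I$ yields a weak solution with $|v|^2=e$ a.e. By Step 1 these solutions come arbitrarily close to $v_0$ in $H^{-1}$. None of them equals $v_0$, because $e>|v_0|^2$. Therefore infinitely many lie within distance $\sigma$ of $v_0$.
\end{proof}

\section{Localized plane waves}\label{s:waves}

The waves are generated by a stream function for $v$ and an Airy stress function for $u$.

\begin{proof}[Proof of Lemma \ref{l:waves}]
We regard $Q$ as a cube in $\R^d$. Since $\bar w=(\bar v,\bar u)\in\Lambda$, there is an orthonormal basis $\eta_1,\dots,\eta_d$ with $\bar u\eta_i=\mu_i\eta_i$ and $\bar v\cdot\eta_d=0$. Set $\eta=\eta_d$, $\partial_i=\eta_i\cdot\nabla$ and
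\[
D_i=\eta_i\,\partial_d-\eta_d\,\partial_i\qquad(i<d),
\]
so that $\dv(D_ih)=0$ for every smooth function $h$. Given $g\in C_c^\infty(Q)$, define
\[
v=\sum_{i<d}(\bar v\cdot\eta_i)\,D_i\partial_dg,\qquad
T=\sum_{i<d}(\mu_i-\mu_d)\,(D_i\otimes D_i)g .
\]
The matrix $T$ is symmetric. Its rows, like $v$, are sums of fields of the form $D_ih$ and hence divergence-free. With $q=\frac1d\tr T$ and $u=T-q\,\Id$, the pair $(v,u)$, extended by zero, is thus a subsolution.

Now take $g=-k^{-2}\phi\sin(k\eta\cdot x)$ and write $s=\phi\sin(k\eta\cdot x)$. Then $\partial_d^2g=s+O(1/k)$, and all other derivatives $\partial_i\partial_jg$ are $O(1/k)$. Hence
\[
v=s\,\bar v+O(1/k),\qquad T=s\,(\bar u-\mu_d\,\Id)+O(1/k).
\]
Taking the trace-free part of $T$ gives $u=s\,\bar u+O(1/k)$.
\end{proof}

\section{The case $d\geq3$}\label{s:d3}

Here we use, up to a factor $2$, the generalized energy density of \cite{DS2}. We move a single eigenvalue, in the manner of hull computations for time-dependent problems such as \cite{GK,GKS}.

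\begin{proposition}\label{p:d3}
For $d\geq3$ the function $\rho(v,u)=d\,\lambda_{\max}(v\otimes v-u)$ is a gauge.
\end{proposition}

\begin{proof}
Continuity and (G1) are clear. For $r\in\R$ and $w=(v,u)$ let
\[
R(w)=\tfrac rd\,\Id+u-v\otimes v .
\]
Then $\rho(w)\leq r$ if and only if $R(w)\geq0$. The trace of $R(w)$ is $r-|v|^2$, and its trace-free part is $u-v\circ v$.

\smallskip
{\bf (G2).} Take $r=\rho(w)$. Since $R(w)\geq 0$,
\[
|u-v\circ v|\leq|R(w)|\leq\tr R(w)=\rho(w)-|v|^2 .
\]

{\bf (G3).} By assumption $R(w)\geq0$ and $\tr R(w)>0$, so $R(w)$ has a unit eigenvector $a$ with positive eigenvalue. Let $\bar w=(a,\bar u)$, where
\[
\bar u=a\otimes v+v\otimes a-2(a\cdot v)\,a\otimes a\ \in\Sym^d_0 .
\]
As $d\geq3$, some unit vector $\eta$ is orthogonal to both $a$ and $v$. Then $\bar u\eta=0$, so $\bar w\in\Lambda$. Finally,
\[
R(w+t\bar w)=R(w)-\bigl(2t\,a\cdot v+t^2\bigr)\,a\otimes a ,
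\]
and this is positive semidefinite for small $|t|$.
\end{proof}

\section{The case $d=2$}\label{s:d2}

Identify $\R^2$ with $\C$, and $u\in\Sym^2_0$ with $\zeta=2(u_{11}+iu_{12})\in\C$. Then $a\circ b$ corresponds to the complex product $ab$. Every state can therefore be written as
\begin{equation}\label{e:roots}
(v,u)=w(a,b):=\Bigl(\frac{a+b}{2},\ a\circ b\Bigr)
\end{equation}
for exactly one unordered pair $a,b$, namely the roots of $z^2-2vz+\zeta$.

\begin{proposition}\label{p:d2}
For $d=2$ the function $\rho(w(a,b))=\max\{|a|^2,|b|^2\}$ is a gauge.
\end{proposition}

\begin{proof}
The unordered pair of roots $v\pm\sqrt{v^2-\zeta}$ depends continuously on $(v,\zeta)$, so $\rho$ is continuous. Property (G1) holds because $w(v,v)=(v,v\circ v)$ and $w(\lambda a,\lambda b)=(\lambda v,\lambda^2u)$.

\smallskip
{\bf (G2).} With $c=(a-b)/2$ we have $u=v\circ v-c\circ c$. Hence
\[
|v|^2+|u-v\circ v|\leq|v|^2+|c|^2=\tfrac12\bigl(|a|^2+|b|^2\bigr)\leq\rho(v,u).
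\]

{\bf (G3).} For a unit vector $\omega$, the perpendicular vector $i\omega$ is an eigenvector of $\omega\circ\omega$. Thus
\begin{equation}\label{e:cone2}
(\alpha\omega,\ \beta\,\omega\circ\omega)\in\Lambda\qquad\text{for all }\alpha,\beta\in\R .
\end{equation}
Let $|a|^2,|b|^2\leq r$ and $|v|^2<r$.

Suppose first that one of the roots, say $a$, has $|a|^2<r$. We move it parallel to the other root. Write $b=\beta\omega$ with $\beta\in\R$ and $|\omega|=1$. Then
\[
w(a+t\omega,b)=w(a,b)+t\bigl(\tfrac12\omega,\ \beta\,\omega\circ\omega\bigr).
\]
The direction is nonzero and lies in $\Lambda$ by \eqref{e:cone2}, and $|a+t\omega|^2\leq r$ for small $|t|$.

Otherwise $|a|^2=|b|^2=r$, and we rotate the roots in opposite senses. Write $a=\sqrt r\,\omega e^{i\theta}$ and $b=\sqrt r\,\omega e^{-i\theta}$ with $|\omega|=1$ and $\theta\in\R$. Then $ab=r\omega^2$, so
\[
w(a,b)=\bigl(\sqrt r\cos\theta\;\omega,\ r\,\omega\circ\omega\bigr).
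\]
As $\theta$ varies, this state sweeps out a segment in the direction $(\omega,0)\in\Lambda$, on which $\rho=r$. The given state is not an endpoint, because $|v|^2<r$.
\end{proof}

The proof of Theorem \ref{t:main} is now complete.

\medskip

The coordinates \eqref{e:roots} also show what is special about the plane. For $d=2$ the function of Proposition \ref{p:d3} equals $\frac12(|a|^2+|b|^2)$. Its sublevel sets are the convex hulls whose boundary is examined in \cite[Section 6]{CS}, and that analysis shows that it fails (G3). Replacing the mean of $|a|^2$ and $|b|^2$ by their maximum restores (G3). Nothing is lost in Theorem \ref{t:main}, since a smooth flow takes its values on the diagonal $a=b$, where mean and maximum agree.

\end{document}
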